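\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{\mathrm{CBITCL}}

\title[Characterization of CBI-time-changed L\'evy processes]{A short proof of the characterization of CBI-time-changed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
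We give a short proof of the theorem of Fontana, Gnoatto and Szulda that identifies CBI-time-changed L\'evy processes with the weak solutions to an equation of Dawson--Li type. One bounded exponential martingale shows that every solution to that equation is a time change of independent L\'evy processes. The opposite implication follows from this one by a coupling, because the time change equation has at most one solution, a fact that we prove by elementary means. Apart from textbook probability and It\^o's formula, we only use the existence of a solution to the scalar Dawson--Li equation.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-state branching process with immigration (CBI process, see \cite{KW71}) can be constructed pathwise in two ways. It solves the stochastic integral equation of \cite{DL06}, and it solves the Lamperti-type time change equation of \cite{CPU13}. With a view to stochastic volatility modelling, Fontana, Gnoatto and Szulda \cite{FGS23} added a second L\'evy component, run on the same clock, and called the resulting pair a \emph{CBI-time-changed L\'evy process} (CBITCL). Their theory is built on \cite[Theorem 2.3]{FGS23}, which states that the two constructions of this pair are equivalent.

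The proof in \cite{FGS23} contains a separate construction for each implication. It relies on the theory of changes of time for semimartingales and random measures \cite[Chapter X]{Jac79}, on a stopping time property from \cite{CPU13}, on two representation theorems from \cite{IW89} and on a criterion for independence in terms of common jumps. In this paper, we prove the same theorem, under the same assumptions, with a single construction. The argument has three parts:
\begin{itemize}
\item Given a solution to the stochastic integral equation, we compute the joint characteristic function of the two candidate L\'evy processes by one application of It\^o's formula in the original filtration. This gives their laws and their independence at once.
\item We show that the time change equation almost surely has at most one solution, adapted or not. The proof is a first moment bound followed by a comparison of derivatives, and it needs no distinction of cases.
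\item We reverse the first implication by coupling a given CBITCL process with a solution to the stochastic integral equation that has the same L\'evy processes.
\end{itemize}
None of the results from \cite{Jac79,CPU13,IW89} is invoked, and no time-changed filtration appears. The second part reproves a fact that \cite{FGS23} quotes from the literature. A reader who grants that fact needs only Sections \ref{sec:forward} and \ref{sec:back}.

The techniques have well-known antecedents. For CBI processes alone, the equivalence is credited in \cite{FGS23} to \cite[Theorem 2.12]{Szu21}. Without immigration, the passage from the time change to the integral equation appears in \cite{CLU09}. Time change representations of affine processes are due to \cite{Kal06,GT14,CPU17}, and our candidate L\'evy process is the usual one, as in \cite{Kal06,FGS23}. The exponential martingale adapts the proof of Knight's theorem by Cocozza and Yor \cite{CY80}; see \cite{Kal90} for Knight-type theorems with jumps. Uniqueness for the time change equation was proved in \cite[Proposition 2]{CPU13}. We borrow from \cite{CPU13,CPU17} the notion of spontaneous generation, and from \cite[Lemma 1]{CPU17} the comparison with an accelerated solution. The coupling is that of Yamada and Watanabe \cite{YW71}; see also \cite{Kur14}.

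One could also obtain the theorem by showing that both equations define the same affine process. That route moves the work into \cite[Theorem 1]{CPU17}, which requires existence, uniqueness, measurability and the Markov property of the time-changed process, as well as the identification of its semigroup. Of these, we need only uniqueness.

{\bf Structure of the paper.}
Section \ref{sec:setting} presents the two equations, the theorem and the existence result that we quote. Section \ref{sec:proof} contains the proof.

{\bf Notation.} We write $\R_+=[0,+\infty)$ and $E=\R_+\times\R$, and $w=(x,z)$ is a generic point of $E$. The product $u\cdot w$ is bilinear, and $|I|$ is the Lebesgue measure of a set $I\subseteq\R$. Filtrations satisfy the usual conditions. An \emph{enlargement} of $(\Omega,\cF,\PP)$ is a product $\Omega\times\Omega'$ endowed with a completed probability whose first marginal is $\PP$.

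\section{Setting and statement}\label{sec:setting}

In this section, we recall the framework of \cite{FGS23}. Fix constants $X_0,\beta\geq0$, a vector $b=(-b_X,b_Z)\in\R^2$, a matrix $\sigma\in\R^{2\times2}$, and L\'evy measures $\nu$ on $\R_+$ and $\Pi$ on $E$ such that
\[
\int_0^1x\,\nu(\ud x)<+\infty
\qquad\text{and}\qquad
\int_{\{x\geq1\}}x\,\Pi(\ud w)<+\infty.
\]
Let $h(w):=(x,z\ind_{\{|z|<1\}})$ and define, for $v\in\im\R$ and $u\in\im\R^2$,
\begin{align*}
\Psi(v)&:=\beta v+\int_{\R_+}(e^{vx}-1)\,\nu(\ud x),\\
\Lambda(u)&:=b\cdot u+\frac12\,u\cdot\sigma\sigma^{\top}u+\int_E\bigl(e^{u\cdot w}-1-u\cdot h(w)\bigr)\Pi(\ud w).
\end{align*}
A \emph{driving pair} $(K,L)$ consists of independent L\'evy processes $K$ and $L=(M,N)$ with $\EE[e^{vK_t}]=e^{t\Psi(v)}$ and $\EE[e^{u\cdot L_t}]=e^{t\Lambda(u)}$. Then $K$ is non-decreasing, $M$ has no negative jumps and $(M_y+b_Xy)_{y\geq0}$ is a martingale.

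\begin{defn}
An $E$-valued process $(X,Z)$ is a $\CB(X_0,\Psi,\Lambda)$ if there is a driving pair $(K,L)$ such that, almost surely, for all $t\geq0$,
\begin{equation}\label{eq:tc}
X_t=X_0+M_{Y_t}+K_t,\qquad Z_t=N_{Y_t},\qquad\text{where }Y_t:=\int_0^tX_s\,\ud s.
\end{equation}
\end{defn}

For the second equation, consider a filtered probability space $(\Omega,\cF,\FF,\PP)$ carrying three independent noises:
\begin{itemize}
\item a standard $\FF$-Brownian motion $B$ in $\R^2$;
\item an $\FF$-Poisson random measure $N_0$ on $(0,+\infty)\times E$ with intensity $\ud s\,\nu(\ud x)\,\delta_0(\ud z)$;
\item an $\FF$-Poisson random measure $N_1$ on $(0,+\infty)^2\times E$ with intensity $\ud s\,\ud r\,\Pi(\ud w)$.
\end{itemize}
With a tilde denoting compensation, the \emph{extended Dawson--Li equation} for an adapted c\`adl\`ag $E$-valued process $(X,Z)$ is
\begin{equation}\label{eq:sde}
(X_t,Z_t)=\Bigl(X_0+\beta t+\int_0^t\!\int_Ex\,N_0(\ud s,\ud w),\;0\Bigr)+V_t,
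\end{equation}
where, again with $Y_t=\int_0^tX_s\,\ud s$,
\begin{equation}\label{eq:V}
\begin{aligned}
V_t:=b\,Y_t+\sigma\int_0^t\sqrt{X_{s-}}\,\ud B_s
&+\int_0^t\!\int_0^{X_{s-}}\!\!\int_Eh(w)\,\tN_1(\ud s,\ud r,\ud w)\\
&+\int_0^t\!\int_0^{X_{s-}}\!\!\int_E\bigl(w-h(w)\bigr)N_1(\ud s,\ud r,\ud w).
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{FGS23}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $(X,Z)$ solves \eqref{eq:sde}, then it is a $\CB(X_0,\Psi,\Lambda)$ on an enlargement of the probability space.
\item[(ii)] If $(X,Z)$ is a $\CB(X_0,\Psi,\Lambda)$, then it is a weak solution to \eqref{eq:sde}: some enlargement of the probability space carries a filtration and noises $B,N_0,N_1$ for which $(X,Z)$ solves \eqref{eq:sde}.
\end{enumerate}
\end{thm}

For part (ii) we need to know that \eqref{eq:sde} has a solution. Like \cite{FGS23}, we take this from the following standard result, which involves no time change; see \cite[Corollary 5.2]{FL10} and also \cite[Theorems 5.1 and 5.2]{DL06}.

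\begin{prop}\label{prop:exist}
Let $c\geq0$ and let $\pi$ be a measure on $(0,+\infty)$ with $\int(x\wedge x^2)\,\pi(\ud x)<+\infty$. Let $W$ be a real Brownian motion and $P_0,P_1$ Poisson random measures with intensities $\ud s\,\nu(\ud x)$ and $\ud s\,\ud r\,\pi(\ud x)$, all three independent. Then there is a non-negative c\`adl\`ag strong solution to
\begin{align*}
X_t=X_0&+\int_0^t(\beta-b_XX_s)\,\ud s+c\int_0^t\sqrt{X_s}\,\ud W_s\\
&+\int_0^t\!\int_0^{\infty}x\,P_0(\ud s,\ud x)+\int_0^t\!\int_0^{X_{s-}}\!\!\int_0^{\infty}x\,\widetilde P_1(\ud s,\ud r,\ud x).
\end{align*}
\end{prop}

The first coordinate of \eqref{eq:sde} has this form. Indeed, write the first coordinate of $\sigma B$ as $cW$, and obtain $P_0,P_1$ from $N_0,N_1$ by restricting to $\{x>0\}$ and dropping $z$. The second coordinate then defines $Z$ explicitly. Hence \eqref{eq:sde} has a solution on any space that carries the noises.

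\section{Proof of the characterization}\label{sec:proof}

In this section, we prove part (i) of Theorem \ref{thm:main}, then uniqueness for \eqref{eq:tc}, and finally deduce part (ii).

\subsection{From the stochastic integral equation to the time change}\label{sec:forward}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Set $K_t:=\beta t+\int_0^t\int_Ex\,N_0(\ud s,\ud w)$, so that $(X,Z)=(X_0+K,0)+V$. Consider the stopping times $\tau(y):=\inf\{t\geq0:Y_t>y\}\in[0,+\infty]$, and note that $Y_s\leq y$ if and only if $s\leq\tau(y)$.

We first observe that $V_{\infty}:=\lim_{t\to\infty}V_t$ exists a.s.\ on $\{Y_\infty<+\infty\}=\bigcup_n\{\tau(n)=+\infty\}$. To see this, replace $h(w)$ in \eqref{eq:V} by $w\ind_{\{|w|<1\}}$. This only changes $b$, because the difference is $\Pi$-integrable. After stopping at $\tau(n)$, the first term converges, the next two are $L^2$-bounded martingales, and the last one is a sum of jumps whose expected number is at most $n\,\Pi(|w|\geq1)$.

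Enlarge the space by taking its product with $[0,1]$, so that it carries a L\'evy process $L'$ with exponent $\Lambda$, independent of $\cF$. Define the c\`adl\`ag process
\[
L_y:=V_{\tau(y)}+L'_y-L'_{y\wedge Y_\infty},\qquad y\geq0.
\]
For fixed $t$, the time $\rho:=\tau(Y_t)=\inf\{s>t:Y_s>Y_t\}$ is a stopping time, and $X_{s-}=0$ for $t<s\leq\rho$. By \eqref{eq:V}, we get $L_{Y_t}=V_\rho=V_t$ a.s., and by right-continuity this holds for all $t$ simultaneously. Thus \eqref{eq:tc} is satisfied, and it remains to show that $(K,L)$ is a driving pair.

Take finitely many $t_j\geq0$, $u_j\in\im\R^2$ and $v_j\in\im\R$. Let $f:=\sum_ju_j\ind_{[0,t_j]}$ and $g:=\sum_jv_j\ind_{[0,t_j]}$, and put
\begin{align*}
U_t&:=\int_0^tf(Y_s)\cdot\ud V_s+\int_0^tg(s)\,\ud K_s=\sum_j\bigl(u_j\cdot V_{t\wedge\tau(t_j)}+v_jK_{t\wedge t_j}\bigr),\\
A_t&:=\int_0^t\bigl(X_s\,\Lambda(f(Y_s))+\Psi(g(s))\bigr)\ud s=\int_0^{Y_t}\Lambda(f(y))\,\ud y+\int_0^t\Psi(g(s))\,\ud s.
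\end{align*}
Being independent, $N_0$ and $N_1$ have no simultaneous atoms. It\^o's formula for $G:=e^{U-A}$ therefore reads
\begin{align*}
\frac{\ud G_t}{G_{t-}}=\sqrt{X_{t-}}\,f(Y_t)\cdot\sigma\,\ud B_t&+\int_E\bigl(e^{g(t)x}-1\bigr)\tN_0(\ud t,\ud w)\\
&+\int_0^{X_{t-}}\!\!\int_E\bigl(e^{f(Y_t)\cdot w}-1\bigr)\tN_1(\ud t,\ud r,\ud w),
\end{align*}
so $G$ is a local martingale. It is bounded, since $U$ is purely imaginary and $|A|$ is at most the finite constant $\int_0^\infty(|\Lambda(f)|+|\Psi(g)|)$. Hence $\EE[e^{U_\infty-A_\infty}]=1$. By the definition of $L$,
\[
\sum_j(u_j\cdot L_{t_j}+v_jK_{t_j})=U_\infty+\int_{(Y_\infty,\infty)}f(y)\cdot\ud L'_y.
\]
Conditioning on $\cF$, we conclude that
\begin{align*}
\EE\Bigl[\exp\sum_j(u_j\cdot L_{t_j}+v_jK_{t_j})\Bigr]
&=\EE\Bigl[\exp\Bigl(U_\infty+\int_{Y_\infty}^\infty\Lambda(f(y))\,\ud y\Bigr)\Bigr]\\
&=\EE\bigl[e^{U_\infty-A_\infty}\bigr]\exp\Bigl(\int_0^\infty\Lambda(f(y))\,\ud y+\int_0^\infty\Psi(g(s))\,\ud s\Bigr).
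\end{align*}
The first factor equals one, and the second is the value of the left-hand side for a driving pair. So $(K,L)$ has the finite-dimensional distributions of a driving pair.
\end{proof}

\begin{rem}
The processes $K$ and $L$ run on different clocks. The computation above does not require a filtration in which both are L\'evy processes, nor any comparison of their jump times.
\end{rem}

\subsection{Uniqueness for the time change equation}\label{sec:unique}

Let $(K,L)$ be a driving pair. For a fixed outcome, a \emph{solution} is any locally integrable function $X:\R_+\to\R_+$ such that $X_t=X_0+M_{Y_t}+K_t$ for all $t\geq0$, where $Y_t=\int_0^tX_s\,\ud s$. A solution is right-continuous, so it is the right derivative of $Y$. The next lemma excludes spontaneous generation: a solution cannot leave zero while $K$ is constant.

\begin{lem}\label{lem:zero}
Outside a null set, the following holds for every solution $X$, every rational $q>0$ and every $t\in[0,q)$: if $X_t=0$ and $K_t=K_q$, then $Y_t=Y_q$.
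\end{lem}

\begin{proof}
Call a path $m$ \emph{steep} if $m\geq0$ near $0$ and $\eps^{-2}\int_0^\eps m_y\,\ud y\to+\infty$ as $\eps\downarrow0$. Let $T:=\inf\{y:M_y<0\}$. We have $M_{y\wedge T}\geq0$, because $M$ has no negative jumps, and $\EE[M_{y\wedge T}]\leq|b_X|y$ by optional stopping. Fatou's lemma gives
\[
\EE\Bigl[\liminf_{n\to\infty}\,n^2\int_0^{1/n}M_{y\wedge T}\,\ud y\Bigr]\leq\frac{|b_X|}{2},
\]
so $M$ is a.s.\ not steep. Let $S_q:=\inf\{y\geq0:X_0+K_q+M_y\leq0\}$ and, when $S_q$ is finite, $M^q_y:=M_{S_q+y}-M_{S_q}$. By the strong Markov property of $M$, applied conditionally on $K_q$, a.s.\ none of the paths $M^q$ with $q$ rational is steep. Fix such an outcome.

Suppose that $X_t=0$, $K_t=K_q$ and $Y_t<Y_q$. Then $X_0+K_q+M_{Y_t}=0$, so $S:=S_q\leq Y_t<Y_q$. Since $X_0+K_q\leq-M_S$, for all $s\leq q$ with $Y_s\geq S$ we have
\[
0\leq X_s\leq X_0+K_q+M_{Y_s}\leq M^q_{Y_s-S}.
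\]
In particular, $M^q\geq0$ on $[0,Y_q-S]$. For $0<\eps<Y_q-S$, let $I_\eps:=\{s\leq q:S<Y_s<S+\eps\}$. The Cauchy--Schwarz inequality and the substitution $y=Y_s-S$ yield
\[
\eps^2=\Bigl(\int_{I_\eps}X_s\,\ud s\Bigr)^2\leq|I_\eps|\int_{I_\eps}X_s^2\,\ud s\leq|I_\eps|\int_0^\eps M^q_y\,\ud y.
\]
As $\eps\downarrow0$, the sets $I_\eps$ decrease to the empty set, so $|I_\eps|\to0$. Hence $M^q$ is steep, a contradiction.
\end{proof}

\begin{prop}\label{prop:unique}
Outside a null set, \eqref{eq:tc} has at most one $E$-valued solution $(X,Z)$.
\end{prop}

\begin{proof}
Work outside the null set of Lemma \ref{lem:zero}, and let $X$ and $\bar X$ be solutions, with integrals $Y$ and $\bar Y$. For $\delta>0$, set $\varphi(t):=t+\delta(1+t)$ and $D_t:=Y_t-\bar Y_{\varphi(t)}$. Suppose that $D_r>0$ for some $r$. Since $D$ is continuous and $D_0\leq0$, there is $t<r$ with $D_t=0$ and $D>0$ on $(t,r]$. At this time $Y_t=\bar Y_{\varphi(t)}$, and so $\bar X_{\varphi(t)}=X_t+K_{\varphi(t)}-K_t$. The right derivative of $D$ at $t$ is non-negative, that is,
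\[
0\leq X_t-(1+\delta)\bar X_{\varphi(t)}=-\delta X_t-(1+\delta)(K_{\varphi(t)}-K_t).
\]
This forces $X_t=0$ and $K_{\varphi(t)}=K_t$. For a rational $q\in(t,r\wedge\varphi(t))$, Lemma \ref{lem:zero} gives $Y_q=Y_t$, whence $D_q\leq D_t=0$, a contradiction. Therefore $D\leq0$, and letting $\delta\downarrow0$ we get $Y\leq\bar Y$. By symmetry $Y=\bar Y$, and $Y$ determines $(X,Z)$ through \eqref{eq:tc}.
\end{proof}

\subsection{From the time change to the stochastic integral equation}\label{sec:back}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $(X,Z)$ satisfy \eqref{eq:tc} on $(\Omega,\cF,\PP)$ with driving pair $(K,L)$. Realize noises $B,N_0,N_1$ on $[0,1]$, and let $(\hat X,\hat Z)$ be the solution to \eqref{eq:sde} provided by Proposition \ref{prop:exist}. By part (i), it satisfies \eqref{eq:tc} for a driving pair $(\hat K,\hat L)$ on $\hat\Omega:=[0,1]^2$, endowed with the Lebesgue measure $\hat\PP$. Regard driving pairs as random elements of the Skorokhod space, and let $Q(\gamma,\ud\hat\omega)$ be a regular conditional distribution of $\hat\omega$ given $(\hat K,\hat L)=\gamma$. Endow $\Omega\times\hat\Omega$ with the probability
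\[
\PP(\ud\omega)\,Q\bigl((K,L)(\omega),\ud\hat\omega\bigr).
\]
Its first marginal is $\PP$. Since $(K,L)$ and $(\hat K,\hat L)$ have the same law, its second marginal is $\hat\PP$ and $(K,L)=(\hat K,\hat L)$ a.s. Because the second marginal is $\hat\PP$, the process $(\hat X,\hat Z)$ still solves \eqref{eq:sde} on this enlargement, with the noises and the (augmented) filtration lifted from $\hat\Omega$. Because the driving pairs agree, Proposition \ref{prop:unique} shows that $(X,Z)$ and $(\hat X,\hat Z)$ are indistinguishable.
\end{proof}

\begin{rem}
The measure $N_0$ obtained in this proof generates the given subordinator $K$, since $K=\hat K$. Neither uniqueness for \eqref{eq:sde} nor the Markov property of $(X,Z)$ has been used.
\end{rem}

\begin{thebibliography}{CPU17}

\bibitem[CLU09]{CLU09} M.~E. Caballero, A. Lambert and G. Uribe Bravo. Proof(s) of the Lamperti representation of continuous-state branching processes. \emph{Probab. Surv.}, 6:62--89, 2009.

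\bibitem[CPU13]{CPU13} M.~E. Caballero, J.~L. P\'erez Garmendia and G. Uribe Bravo. A Lamperti-type representation of continuous-state branching processes with immigration. \emph{Ann. Probab.}, 41(3A):1585--1627, 2013.

\bibitem[CPU17]{CPU17} M.~E. Caballero, J.~L. P\'erez Garmendia and G. Uribe Bravo. Affine processes on $\R_+^m\times\R^n$ and multiparameter time changes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53, 2017. arXiv:1501.03122.

\bibitem[CY80]{CY80} C. Cocozza and M. Yor. D\'emonstration d'un th\'eor\`eme de F. Knight \`a l'aide de martingales exponentielles. \emph{S\'eminaire de Probabilit\'es}, 14:496--499, 1980.

\bibitem[DL06]{DL06} D.~A. Dawson and Z. Li. Skew convolution semigroups and affine Markov processes. \emph{Ann. Probab.}, 34(3):1103--1142, 2006.

\bibitem[FGS23]{FGS23} C. Fontana, A. Gnoatto and G. Szulda. CBI-time-changed L\'evy processes. \emph{Stochastic Process. Appl.}, 163, 2023. arXiv:2205.12355.

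\bibitem[FL10]{FL10} Z. Fu and Z. Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.}, 120(3):306--330, 2010. In arXiv:0802.0933 the quoted result is stated at equations (1.6)--(1.7).

\bibitem[GT14]{GT14} N. Gabrielli and J. Teichmann. Pathwise construction of affine processes. arXiv:1412.7837, 2014.

\bibitem[IW89]{IW89} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, second edition, 1989.

\bibitem[Jac79]{Jac79} J. Jacod. \emph{Calcul Stochastique et Probl\`emes de Martingales}. Lecture Notes in Mathematics 714, Springer, 1979.

\bibitem[Kal90]{Kal90} O. Kallenberg. Random time change and an integral representation for marked stopping times. \emph{Probab. Theory Related Fields}, 86(2):167--202, 1990.

\bibitem[Kal06]{Kal06} J. Kallsen. A didactic note on affine stochastic volatility models. In \emph{From Stochastic Calculus to Mathematical Finance}, pages 343--368. Springer, 2006.

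\bibitem[Kur14]{Kur14} T.~G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.}, 19, 2014. arXiv:1305.6747.

\bibitem[KW71]{KW71} K. Kawazu and S. Watanabe. Branching processes with immigration and related limit theorems. \emph{Theory Probab. Appl.}, 16(1):36--54, 1971.

\bibitem[Szu21]{Szu21} G. Szulda. \emph{Branching Processes and Multiple Term Structure Modeling}. PhD thesis, Universit\'e de Paris, 2021.

\bibitem[YW71]{YW71} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
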